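\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Ggr}{\mathbf{G}_{\mathrm{gr}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Higgs}{\mathrm{Higgs}}

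\begin{document}

\title{Cayley components from a Milnor--Wood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Cayley correspondence of a magical $\mathfrak{sl}_2$-triple extends to an \'etale morphism of Lagrangians over the Hitchin moduli stack, and that, for twists of positive degree, this morphism is an isomorphism onto connected components of the semistable locus. Closedness comes from a Milnor--Wood inequality whose proof needs neither the classification of magical triples nor the Hitchin map. We also show that semistability, which is absent from the closedness statement of Chen--Hsiao--Yang, cannot be omitted.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Cayley correspondence and moduli stacks}

Hitchin \cite{Hitchin} used a principal $\mathfrak{sl}_2$-triple to parametrize connected components of the moduli space of Higgs bundles for a split real group. Bradlow--Collier--Garc\'ia-Prada--Gothen--Oliveira \cite{Cayley} extended the construction to the triples they call \textit{magical}. Such a triple $\rho$ determines a real form $G^\RR$ of the complex group $G$, and its Slodowy slice gives an injective, open and closed map to the moduli space of $G^\RR$-Higgs bundles. This map is the \textit{Cayley correspondence}.

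Chen--Hsiao--Yang \cite{CHY} observed that the correspondence is induced by a map $\phi: M'\to M$ of Hamiltonian $G$-spaces. For each twisting line bundle $L$ on the curve they obtain a \textit{Cayley morphism} of derived stacks
$$
 \Lag(\phi): \Cay^L_{G,\rho}\longrightarrow \Higgs^L_{G^\RR}.
$$
Their main result consists of four statements about this morphism, Theorems 4.10, 4.12, 4.15 and 4.16 of \textit{op.\ cit.} One of them needs a correction. Theorem 4.15 asserts universal closedness over the whole stack, and this is false for every nonzero $\rho$, because the Higgs field can be scaled to zero (Example \ref{ex not closed}). We prove the other three in full, and the remaining one over the semistable locus:
\begin{itemize}
 \item (Theorem \ref{thm etale}; cf.\ Theorems 4.10 and 4.12 of \cite{CHY}). For every curve and every $L$, the Cayley morphism extends the Cayley correspondence, is affine, and induces an equivalence of tangent complexes. When $L$ is the canonical bundle, it is a morphism of Lagrangians.
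 \item (Theorem \ref{thm closed}; cf.\ Theorem 4.15). If $\deg L>0$, it is finite, hence universally closed, over the semistable locus.
 \item (Theorems \ref{thm components} and \ref{thm moduli}; cf.\ Theorem 4.16). If $\deg L>0$, it is an open immersion. On moduli spaces of stable objects it is an isomorphism onto connected components, which map to the moduli space of $G$-Higgs bundles by quasi-finite Lagrangian immersions.
\end{itemize}

\subsection{Closedness and maximal degree}

A point of $\Cay^L_{G,\rho}$ can be viewed, following Collier--Sanders \cite{CS}, as a Higgs bundle with a Griffiths transverse parabolic reduction whose symbol is everywhere nondegenerate. Our main step (Theorem \ref{thm MW}) shows that any transverse reduction of a semistable $G^\RR$-Higgs bundle has degree at most $\frac12|h|^2\deg L$, where $h$ is the neutral element of $\rho$, and that equality holds exactly for the nondegenerate ones. The degree of a reduction can only increase in a limit, and closedness follows.

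The closest earlier results are the Milnor--Wood inequality of Biquard--Garc\'ia-Prada--Rubio \cite{BGR} for Hermitian groups, the Arakelov--Milnor inequality of Biquard--Collier--Garc\'ia-Prada--Toledo \cite{BCGT} for Hodge bundles, and its version for cyclic Higgs bundles by Garc\'ia-Prada--Gonz\'alez \cite{GPG}. From them we take the idea of testing semistability on the difference of two grading elements. Their bundles are graded, while ours are only filtered, so the test has to be compatible with all the higher terms of the Higgs field. The new observation is Lemma \ref{lem dominance}, which derives this compatibility from the magical condition. The characterization of opers by an extremal degree has a precedent for connections in \cite{JP}.

The proof in \cite{Cayley} rests on the classification of magical triples and on properness of the Hitchin map. The arguments of \cite{CHY} invoke Drinfeld--Simpson uniformization, purity for torsors, a theorem of Steinberg, and a table of representations. Theorems \ref{thm etale} and \ref{thm closed} use none of these. We do use the classification once, in the verification of injectivity (Proposition \ref{prop unique}).

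\subsection{Organization}

In Section \ref{sect Cayley} we construct the Cayley morphism and show that it is \'etale. Section \ref{sect MW} contains the inequality and the proof of closedness. In Section \ref{sect components} we prove injectivity and pass to moduli spaces.

\subsection{Notations and conventions}

\subsubsection{Curves and groups}
Throughout, $\Sigma$ is a smooth connected projective complex curve of any genus, $K$ is its canonical bundle, and $L$ is a line bundle with a chosen square root. The group $G$ is connected and reductive, and groups act on the left. We identify $\g$ with $\g^*$ by an invariant symmetric form $\langle\,,\rangle$ extending the Killing form of $[\g,\g]$. The bundle with fiber $Y$ associated to a principal bundle $E$ is written $Y_E$.

\subsubsection{Gradings and filtrations}\label{conv filtrations}
An element $s\in[\g,\g]$ is \textit{integral} if it is the derivative of a cocharacter $t\mapsto t^s$. Then $|s|^2=\mathrm{tr}(\ad_s^2)$ is positive unless $s=0$. For an $\ad_s$-stable subspace $\fa$, let $\fa_{s\geq j}$ be the sum of its eigenspaces of weight at least $j$. When $s=h$ we abbreviate this to $\fa_{\geq j}$, and write $\fa_j$ for a single eigenspace. If $H\subset G$ is reductive and $s\in\fh$, the stabilizer in $H$ of the filtration $\g_{s\geq\bullet}$ is
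$$
 P_s=Z_H(s)\ltimes\exp(\fh_{s>0}),
$$
and $H/P_s$ is projective.

A nilpotent endomorphism $n$ of a vector space has a \textit{weight filtration}: the unique finite decreasing filtration which $n$ shifts by $2$ and for which $n^j:\gr_{-j}\to\gr_j$ is bijective for all $j\geq0$ \cite[1.6.1]{Deligne}.

\subsubsection{Gaiotto's Lagrangians}
A \textit{graded Hamiltonian $G$-space} is a smooth symplectic $G$-variety $M$ with a moment map $M\to\g$ and a commuting action of $\Ggr=\mathbf{G}_m$, which scales the form and the moment map with weight $2$. Morphisms preserve all of these data. The derived stack of sections
$$
 \Lag^L(M)=\mathrm{Sect}(\Sigma,[M_{L^{1/2}}/G])
$$
maps to $\Higgs_G^L=\mathrm{Sect}(\Sigma,[\g_L/G])$ by the moment map. Its tangent complex at a section $u$ is $R\Gamma(\Sigma,u^*\mathbf{T})$, where $\mathbf{T}$ is the tangent complex of $[M_{L^{1/2}}/G]$ over $\Sigma$. For $L=K$ the symplectic form of $M$ induces a Lagrangian structure on this map \cite{Gaiotto,GR}, so that morphisms of graded Hamiltonian spaces induce morphisms of Lagrangians. Affineness and properness refer to classical truncations.

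\section{Hamiltonian spaces and the Cayley morphism}\label{sect Cayley}

In this section we recall the construction of \cite{CHY}. The statement on tangent complexes will follow from the fact that a symplectic map is an immersion.

\subsection{Magical triples}

Let $\rho=(e,h,f)$ be a nonzero $\mathfrak{sl}_2$-triple in $\g$. Write $\ker\ad_e=\fc\oplus\fv$, where $\fc$ is the centralizer of $\rho$ and $\fv$ is spanned by the highest weight vectors of positive weight.

\begin{defn}[\cite{Cayley}]
Let $\sigma$ be the linear involution of $\g$ equal to $1$ on $\fc$ and to $(-1)^{i+1}$ on $\ad_f^i\fv$. The triple is \textit{magical} if $\sigma$ respects the bracket.
\end{defn}

We assume this from now on. Let $\g=\fh\oplus\fm$ be the orthogonal decomposition into the $(\pm1)$-eigenspaces of $\sigma$. Thus $\fh$ contains $h$ and $\fc$, while $\fm$ contains $f$ and $\fv$. Let $\fq=[f,\g_2]$. This is the orthogonal complement of $\fc$ in $\g_0$, so it contains $\fm_0$. The next lemma is known from \cite{Cayley}.

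\begin{lem}\label{lem symmetric}
All weights of $h$ are even, and $[\fq,\fq]\subset\fc$.
\end{lem}
\begin{proof}
The $\sigma$-invariant form pairs $\fv_n$ perfectly with $\ad_f^n\fv_n$. The signs of $\sigma$ on these spaces are $-1$ and $(-1)^{n+1}$, so $\fv_n=0$ for odd $n$. The automorphism $w=\exp(\ad_e)\exp(-\ad_f)\exp(\ad_e)$ is trivial on $\fc$, and acts by $(-1)^m$ on the weight zero space $\ad_f^m\fv_{2m}$. Hence $\sigma w$ is an automorphism of $\g_0$ equal to $1$ on $\fc$ and to $-1$ on $\fq$.
\end{proof}

Fix any algebraic subgroup $H\subset G$ with Lie algebra $\fh$, for instance the complexified maximal compact subgroup of $G^\RR$. Let $H_0$ and $C$ be the centralizers in $H$ of $h$ and of $\rho$. These three groups are reductive, and $\mathrm{Lie}(C)=\fc$. Put
$$
 U=\exp(\g_{>0}),\qquad U_H=\exp(\fh_{>0}),\qquad P=P_h=H_0U_H,\qquad S=f+\fv .
$$
Since $[\fh_0,f]=\fm_{-2}$, the orbit $\Omega=H_0\cdot f$ is open and dense in $\fm_{-2}$. The stabilizer of $f$ in $H_0$ is $C$, because $h$ and $f$ determine $e$.

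\begin{lem}\label{lem slice}
The adjoint action gives isomorphisms
$$
 U\times S\simeq f+(\fc+\g_{>0})^\perp,\qquad P\times^CS\simeq\Omega+\fm_{\geq0}.
$$
\end{lem}
\begin{proof}
Kostant's slice lemma \cite[Lemma 2.1]{GG} states that the action map
$$
 U\times(f+\fc+\fv)\longrightarrow f+\g_{\geq0}
$$
is an isomorphism. (One inverts it weight by weight, since for $j\geq 0$ the map $\ad_f$ embeds $\g_{j+2}$ in $\g_j$ as a complement to $(\ker\ad_e)_j$.) The action of $U$ changes the weight zero component only by elements of $\fq$, and $(\fc+\g_{>0})^\perp=\fq+\g_{>0}$. This gives the first isomorphism. Taking fixed points of $(u,x)\mapsto(\sigma u,-\sigma x)$ gives $U_H\times S\simeq f+\fm_{\geq0}$, and inducing from $C$ to $H_0$ gives the second.
\end{proof}

\subsection{A morphism of Lagrangians}

Consider the Hamiltonian reductions of $T^*G=G\times\g$ by $H$ at $0$, and by $CU$ at the character $\langle f,\cdot\,\rangle$. Both actions are free. By Lemma \ref{lem slice} the reductions are the smooth affine symplectic varieties
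$$
 M=G\times^H\fm,\qquad M'=G\times^CS,
$$
each with moment map $[g,x]\mapsto\Ad_gx$. The group $\Ggr$ acts on them respectively by
$$
 t\cdot[g,x]=[g,t^2x],\qquad t\cdot[g,x]=[gt^{-h},t^2\Ad_{t^h}x].
$$
We set $\Higgs^L_{G^\RR}=\Lag^L(M)$ and $\Cay^L_{G,\rho}=\Lag^L(M')$. Since $[M/G]=[\fm/H]$, the first classifies \textit{$G^\RR$-Higgs bundles}: pairs of an $H$-bundle $E$ and a section $\varphi$ of $\fm_E\otimes L$. Since $[M'/G]=[S/C]$ and $\Ggr$ has weight $2m+2$ on $\fv_{2m}$, the second classifies $C$-bundles $F$ with sections $\psi_m$ of $(\fv_{2m})_F\otimes L^{m+1}$.

\begin{thm}\label{thm etale}
The inclusion $S\subset\fm$ induces a morphism $\phi:M'\to M$ of graded Hamiltonian spaces, and hence a morphism
$$
 \Lag(\phi):\Cay^L_{G,\rho}\longrightarrow\Higgs^L_{G^\RR}
$$
over $\Higgs^L_G$, which is a morphism of Lagrangians when $L=K$. It induces an equivalence of tangent complexes, and it is affine and of finite type. On $\CC$-points it is given by the formula defining the Cayley correspondence,
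\begin{equation}\label{eq Cayley}
 (F,\{\psi_m\})\longmapsto\Big((F\times L^{1/2})\times^{C\times\Ggr}H,\ f+\sum_m\psi_m\Big),
\end{equation}
where $C\times\Ggr\to H$ is $(c,t)\mapsto ct^h$.
\end{thm}
\begin{proof}
The map $\phi[g,x]=[g,x]$ commutes with $G$ and with the moment maps. It commutes with $\Ggr$ because $t^h\in H$. The forms $\omega_{M'}$ and $\phi^*\omega_M$ agree, since both pull back to the restriction of the canonical form of $T^*G$ to $G\times S$. On quotients by $G\times\Ggr$, the map $\phi$ becomes the map $[S/(C\times\Ggr)]\to[\fm/(H\times\Ggr)]$ given by the inclusion and by $(c,t)\mapsto(ct^h,t)$. This yields \eqref{eq Cayley}.

As $\phi^*\omega_M$ is nondegenerate, $d\phi$ is injective. Each nontrivial irreducible $\rho$-summand of $\g$ has one more dimension in $\fm$ than in $\fh$, so
$$
 \dim\fm-\dim\fh=\dim\fv-\dim\fc,
$$
that is, $\dim M=\dim M'$. Thus $\phi$ is \'etale. It therefore identifies the tangent complexes of $[M'/G]$ and $[M/G]$, and applying $R\Gamma(\Sigma,\cdot\,)$ identifies those of the stacks of sections.

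Finally, $\phi$ is affine. So the fiber of $\Lag(\phi)$ over an affine $\CC$-scheme $T$ of finite type is the functor of sections of an affine $(\Sigma\times T)$-scheme of finite type. Embed this scheme in a vector bundle. Sections of the vector bundle form an affine $T$-scheme of finite type \cite[7.7.6]{EGA}, and landing in a closed subscheme is a closed condition.
\end{proof}

\begin{ex}\label{ex not closed}
The image of $\Lag(\phi)$ is never closed. Let $(E,f)$ be the image of the trivial $C$-bundle with all $\psi_m=0$, and consider the family $(E,t^2f)$ for $t\in\mathbf{A}^1$. For $t\neq0$ the automorphism $t^{-h}$ of $E$ identifies $(E,f)$ with $(E,t^2f)$. But $(E,0)$ is not in the image, because $0\notin S$.

The proof of \cite[Theorem 4.15]{CHY} breaks down at Lemma 4.14 there, which claims that extension of structure group is universally closed. This already fails for $\{1\}\subset\mathrm{SL}_2$, since the trivial bundle can specialize to a nontrivial one.
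\end{ex}

\subsection{Parabolic reductions}

\begin{defn}
A $P$-reduction $E_P$ of a $G^\RR$-Higgs bundle $(E,\varphi)$ is \textit{transverse} if $\varphi$ is a section of $(\fm_{\geq-2})_{E_P}\otimes L$. Its \textit{symbol} is the class of $\varphi$ modulo $\fm_{\geq0}$. The symbol takes values in $\fm_{-2}$, on which $P$ acts through $H_0$. A transverse reduction is an \textit{oper} if its symbol takes values in $\Omega$ at every point.
\end{defn}

By Lemma \ref{lem slice} we have $M'=G\times^P(\Omega+\fm_{\geq0})$. As $t^h\in P$, the group $\Ggr$ acts here by scaling the second factor with weight $2$. Hence $\Cay^L_{G,\rho}$ is the stack of $G^\RR$-Higgs bundles equipped with an oper, and $\Lag(\phi)$ forgets the oper. This is the analogue for $G^\RR$ of the equivalence in \cite{CS}.

\section{A Milnor--Wood inequality}\label{sect MW}

We now characterize opers among transverse reductions by their degree, and deduce closedness. All of the Lie theory is in the first subsection.

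\subsection{Degenerate symbols}

The subalgebra $\bigoplus_i(\fh_{4i}\oplus\fm_{4i+2})$ is reductive, being the fixed locus of the involution $\sigma\exp(\frac{\pi\sqrt{-1}}{2}\ad_h)$. We apply to it the graded Jacobson--Morozov lemma and Vinberg's finiteness theorem \cite[Lemma 10.18, Theorem 10.19]{Knapp}, which give:
\begin{itemize}
 \item for each $y\in\fm_{-2}$ there are $k\in\fh_0$ and $z\in\fm_2$ with $[z,y]=k$, $[k,z]=2z$ and $[k,y]=-2y$ (for $y=0$ take $k=z=0$);
 \item $H_0$ has finitely many orbits in $\fm_{-2}$.
\end{itemize}

\begin{lem}\label{lem dominance}
With this notation, the integral element $\lambda=h-k$ satisfies
$$
 \g_{>0}\subset\g_{\lambda\geq0},\qquad y+\fm_{\geq0}\subset\fm_{\lambda\geq0},\qquad |h|^2=|k|^2+|\lambda|^2 .
$$
\end{lem}
\begin{proof}
We claim that every $y\in\fm_{-2}$ satisfies
\begin{align}
 \big[[y,\xi],\fm_0\big]&=0 &&\text{for all }\xi\in\fm_2,\label{eq id1}\\
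 \big[y,[[y,\xi],[y,\xi']]\big]&=0 &&\text{for all }\xi,\xi'\in\g_2.\label{eq id2}
\end{align}
These conditions on $y$ are closed and $H_0$-invariant, so it suffices to check them at $y=f$. There Lemma \ref{lem symmetric} puts the left sides in $\fc\cap\fm=0$ and in $[f,\fc]=0$ respectively.

Now take $\xi=z$. By \eqref{eq id1}, $k$ centralizes $\fm_0$, and so does $\lambda$. If $\xi'\in\g_2$ is a nonzero vector of $k$-weight $n$, then \eqref{eq id2} reads $(n-2)\,\ad_y^2\xi'=0$. Since $\ad_y^2$ is injective on $k$-weights $n\geq2$, we get $n\leq2$. Thus $\g_2\subset\g_{\lambda\geq0}$. As $\g_{j+2}=[e,\g_j]$ for $j>0$, the algebra $\g_{>0}$ is generated by $\g_2$, and the first inclusion follows. Finally $[\lambda,y]=0$. This completes the second inclusion, and it gives $\langle\lambda,k\rangle=\langle\lambda,[z,y]\rangle=0$.
\end{proof}

\subsection{The degree of a transverse reduction}

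For an integral $s\in\fh$ and a reduction $E_Q$ of $E$ to a subgroup $Q\subset P_s$, put
\begin{equation}\label{eq degree}
 \deg(E_Q,s)=\sum_j j\deg(\g_{s\geq j}/\g_{s>j})_{E_Q}=\sum_j\deg(\g_{s\geq j})_{E_Q}.
\end{equation}
The sums run over all integers, and the second is finite because $\deg\g_E=0$.

\begin{defn}[cf.\ \cite{GGM}]
A $G^\RR$-Higgs bundle $(E,\varphi)$ is \textit{semistable} if $\deg(E_Q,s)\leq0$ for all such $s$ and $E_Q$ for which $\varphi$ is a section of $(\fm_{s\geq0})_{E_Q}\otimes L$.
\end{defn}

These inequalities are among those which define semistability of the induced $G$-Higgs bundle, so they hold whenever the latter is semistable.

For an oper, $\ad_\varphi^a$ induces an isomorphism $\gr_a\,\g_E\simeq\gr_{-a}\,\g_E\otimes L^a$ for each $a>0$. Therefore every oper satisfies
\begin{equation}\label{eq oper degree}
 \deg(E_P,h)=\sum_{a>0}a^2\dim\g_a\cdot\deg L=\tfrac12|h|^2\deg L .
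\end{equation}

\begin{thm}\label{thm MW}
Suppose $\deg L>0$. Every transverse reduction $E_P$ of a semistable $G^\RR$-Higgs bundle satisfies
$$
 \deg(E_P,h)\leq\tfrac12|h|^2\deg L,
$$
with equality if and only if it is an oper.
\end{thm}
\begin{proof}
Choose a dense open $\Sigma^\circ\subset\Sigma$ on which $L$ is trivialized and the symbol takes values in a single orbit $H_0\cdot y$. Over $\Sigma^\circ$, the frames in which the symbol equals $y$ form a reduction of $E_P$ to $H_0^yU_H$, where $H_0^y$ is the stabilizer of $y$. Take $k$ and $\lambda$ as in Lemma \ref{lem dominance}, and let $Q=P\cap P_\lambda$. By that lemma $U_H\subset Q$. Also $H_0^y\subset Q$, because $H_0^y$ preserves each $\g_a$ as well as the weight filtration $\g_{-k\geq\bullet}$ of $\ad_y$. So we have a $Q$-reduction $E_Q$ of $E_P$ over $\Sigma^\circ$. It extends over $\Sigma$, since $P/Q=H_0/(H_0\cap P_\lambda)$ is projective.

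In the frames above $\varphi$ lies in $y+\fm_{\geq0}\subset\fm_{\lambda\geq0}$. Hence $\varphi$ is a section of $(\fm_{\lambda\geq0})_{E_Q}\otimes L$ on all of $\Sigma$, and semistability gives $\deg(E_Q,\lambda)\leq0$.

Let $\g_{a,b}$ be the subspace of $h$-weight $a$ and $k$-weight $b$. These spaces are the bigraded pieces of the pair of filtrations defined by $h$ and $\lambda$, both of which are preserved by $Q$. They therefore define vector bundles $\mathcal{G}_{a,b}$ associated to $E_Q$, of degrees $d_{a,b}$, and
$$
 \deg(E_P,h)=\sum a\,d_{a,b},\qquad \deg(E_Q,\lambda)=\sum(a-b)\,d_{a,b}.
$$
For $b>0$, the operator $\ad_\varphi^b$ induces a map
\begin{equation}\label{eq Lefschetz}
 \mathcal{G}_{a,b}\longrightarrow\mathcal{G}_{a-2b,-b}\otimes L^b ,
\end{equation}
which over $\Sigma^\circ$ is the isomorphism $\ad_y^b$. Taking determinants gives $d_{a,b}-d_{a-2b,-b}\leq b\dim\g_{a,b}\cdot\deg L$. Multiplying by $b$ and summing, we obtain
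$$
 \deg(E_P,h)\leq\sum b\,d_{a,b}\leq\tfrac12|k|^2\deg L=\tfrac12\big(|h|^2-|\lambda|^2\big)\deg L .
$$
This proves the inequality.

If equality holds in the theorem, then $\lambda=0$ and each map \eqref{eq Lefschetz} is an isomorphism at every point. Take $a=b=2$, and let $y'$ be any value of the symbol. Then $\ad_{y'}^2\,\fm_2=\fm_{-2}$, so $[\fh_0,y']=\fm_{-2}$. The orbit of $y'$ is thus open, which means $y'\in\Omega$. The converse is \eqref{eq oper degree}.
\end{proof}

\subsection{Limits of opers}

\begin{thm}\label{thm closed}
Suppose $\deg L>0$. Over the semistable locus of $\Higgs^L_{G^\RR}$, the Cayley morphism is finite and \'etale. In particular it is universally closed there.
\end{thm}
\begin{proof}
By Theorem \ref{thm etale} the morphism is affine, \'etale and of finite type. So it suffices to verify the existence part of the valuative criterion, and we may do so for the local ring $R$ of a closed point on a smooth complex curve. Let $(E,\varphi)$ be a family on $\Sigma_R$ which is semistable on the special fiber $\Sigma_0$, with an oper $E_P$ on the generic fiber. We must extend $E_P$ to an oper on $\Sigma_R$.

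Since $H/P$ is projective, $E_P$ extends to the complement of finitely many points of $\Sigma_0$, and the restriction of this extension to $\Sigma_0$ extends across those points. We obtain a reduction $E'_P$ of $E|_{\Sigma_0}$. It is transverse, as transversality is a closed condition.

Let $\mathcal{F}_j\subset\g_E$ be the subsheaf on $\Sigma_R$ which extends $(\g_{\geq j})_{E_P}$ and has $R$-flat quotient. Then $\mathcal{F}_j|_{\Sigma_0}$ is a subsheaf of $\g_E|_{\Sigma_0}$, of the same degree as $(\g_{\geq j})_{E_P}$, and its saturation is $(\g_{\geq j})_{E'_P}$. By \eqref{eq degree} and \eqref{eq oper degree},
$$
 \deg(E'_P,h)\geq\sum_j\deg\mathcal{F}_j|_{\Sigma_0}=\tfrac12|h|^2\deg L .
$$
Theorem \ref{thm MW} forces equality. Hence $E'_P$ is an oper and each $\mathcal{F}_j|_{\Sigma_0}$ is saturated. The quotients $\g_E/\mathcal{F}_j$ are then $R$-flat with locally free fibers, so the $\mathcal{F}_j$ are subbundles. They define a section over $\Sigma_R$ of a flag bundle of $\g_E$, and by density this section lies in the closed subscheme $E/P$ and is transverse. It is an oper on both fibers, so it is the required extension.
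\end{proof}

\begin{rem}
The hypothesis on $L$ cannot be dropped either. If $\deg L=0$, the bundle $\g_E$ in Example \ref{ex not closed} is a sum of line bundles of degree zero, so every member of that family is semistable.
\end{rem}

\section{Cayley components}\label{sect components}

So far the semistable part of $\Cay^L_{G,\rho}$ is known to be a finite \'etale cover of a union of connected components. In this section we show that the cover has degree one, and we describe the resulting moduli spaces.

\subsection{Uniqueness of the oper}

As in \cite{Cayley}, we check injectivity on each family of magical triples. The following is the Lie-theoretic information we quote.

\begin{thm}[\cite{Cayley}, Theorem 3.1 and Section 4]\label{thm list}
A magical triple in a simple Lie algebra is of one of the following kinds.
\begin{enumerate}
 \item It is principal, so $\fc=0$.
 \item $\fm=\g_{-2}\oplus\g_2$, and $\fh=\g_0$ has center $\CC h$.
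 \item $\g=\mathfrak{so}_N$, and $f$ has Jordan type $(2p-1,1,\dots,1)$ with $p\geq3$ and $N>2p$.
 \item $\g$ has type $F_4$, $E_6$, $E_7$ or $E_8$, and the real form is quaternionic: $\fh$ has a unique ideal isomorphic to $\mathfrak{sl}_2$, under which $\fm$ is a sum of two-dimensional irreducibles. Moreover $\fc$ is simple, its centralizer $\fs$ has type $G_2$, the triple is principal in $\fs$, and $\g_{10}=\fv_{10}$ is a line.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop unique}
If $\deg L>0$, a $G^\RR$-Higgs bundle admits at most one oper.
\end{prop}
\begin{proof}
An oper is determined by the filtration it induces on $\g_E$. We can treat the simple ideals of $\g$ separately, ignoring those in which $\rho$ projects to zero. So assume that $G$ is simple and adjoint.

In case (2), $H$ acts on $h$ by signs and $P$ is the stabilizer of $h$. Two distinct $P$-reductions thus have opposite degrees, and they cannot both satisfy \eqref{eq oper degree}.

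For the other cases, suppose $\fa\subset\g$ is an $H$-submodule centralized by $\fc$. By \eqref{eq Cayley}, an oper induces on $\fa_E$ a filtration with graded pieces $(\fa_j)_F\otimes L^{j/2}$. As $C$ acts on $\fa$ through a finite group, these pieces are semistable of slope $\frac j2\deg L$. The filtration is therefore the Harder--Narasimhan filtration of $\fa_E$, and does not depend on the oper. Taking $\fa=\g$ settles case (1).

Given two opers and a point of $\Sigma$, choose a frame of each in which $\varphi$ lies in $S$. The frames differ by some $g\in H$. Thus $x$ and $x'=\Ad_gx$ both lie in $S$ for some $x$, and $g$ preserves $\fa_{\geq\bullet}$ for every $\fa$ as above. We must show that $g\in P$.

In case (3), lift $g$ to $\mathrm{SO}_N$. Let $\ell\subset\CC^N$ be the line of highest $h$-weight, and let $A=\ell+f^2\ell+\dots+f^{2p-2}\ell$. Conjugation by the reflection in $A$ is $1$ on $\fc$ and $-1$ on $f$ and $\fv$, so it equals $\sigma$. Hence $\fh=\mathfrak{so}(A)\oplus\mathfrak{so}(A^\perp)$, with $\fc$ in the second summand. Since $\dim A<\dim A^\perp$, the group $H$ preserves $A$, and we may take $\fa=\mathfrak{so}(A)$. Now $A$ is an irreducible $\fa$-module with distinct $h$-weights, so $\ell$ is the subspace of $A$ killed by $\fa_{>0}$. Therefore $g\ell=\ell$. For $0\leq i\leq p-2$, both
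$$
 \ell+x\ell+\dots+x^i\ell\qquad\text{and}\qquad\ell+x'\ell+\dots+(x')^i\ell
$$
equal the sum of the $i+1$ highest weight spaces of $\CC^N$. So $g$ preserves these subspaces and their orthogonal complements, whence $g\in P$.

In case (4), let $\fa$ be the ideal $\mathfrak{sl}_2$ of $\fh$. It cannot preserve the line $\g_{10}\subset\fm$, so $h$ has a nonzero component in $\fa$. The image of the simple algebra $\fc$ in $\fa$ commutes with this component, so it is zero. Thus $\fc$ centralizes $\fa$, and $\fa\subset\fs$. Under $\rho$ we have $\fs=W_2\oplus W_{10}$, with $W_n$ irreducible of highest weight $n$, and $\fs_2\subset\fm$. A generator $\xi$ of the line $\fa_{>0}$ consequently has weight $2i+2$ with $i\geq1$, and lies in $W_{10}$. Then $e'=\ad_f^i\xi$ is a nonzero vector of $\fs_2$ orthogonal to $f$. The space $\fs_2$ is the sum of the two simple root lines, and $f$ pairs nontrivially with each. So both components of $e'$ are nonzero, and $e'$ is conjugate to $e$ under the torus $\exp(\fs_0)$.

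The elements $n=\ad_x^i\xi$ and $n'=\ad_{x'}^i\xi$ lie in $e'+\g_{>2}$. Hence $\g_{\geq\bullet}$ is the weight filtration of both $\ad_n$ and $\ad_{n'}$. Since $g$ preserves $\CC\xi$, it carries $n$ to a multiple of $n'$, and again $g\in P$.
\end{proof}

\begin{thm}\label{thm components}
Suppose $\deg L>0$. The Cayley morphism is an open immersion. Over the semistable locus it is an isomorphism onto a union of connected components.
\end{thm}
\begin{proof}
It is representable and \'etale by Theorem \ref{thm etale}, and its fibers over $\CC$-points have at most one point by Proposition \ref{prop unique}. So it is an open immersion. Over the semistable locus its image is closed by Theorem \ref{thm closed}.
\end{proof}

\subsection{Moduli spaces}

Let $G$ be semisimple with center $Z_G$, let $L=K$, and let $\Sigma$ have genus at least $2$. As in \cite{CHY}, let $\mathfrak{M}^{\mathrm{st}}\subset\Higgs_G^K$ consist of the stable Higgs bundles with automorphism group $Z_G$. It is a $Z_G$-gerbe over a symplectic manifold $\mathcal{M}(G)$. The Lagrangian property below is proved by the standard argument for fixed loci of anti-symplectic involutions (cf.\ \cite{GPR}).

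\begin{thm}\label{thm moduli}
The preimages of $\mathfrak{M}^{\mathrm{st}}$ in $\Cay^K_{G,\rho}$ and in $\Higgs^K_{G^\RR}$ are classical, and are gerbes over smooth schemes $\mathcal{C}$ and $\mathcal{M}(G^\RR)$. The Cayley morphism induces an isomorphism of $\mathcal{C}$ onto a union of connected components of $\mathcal{M}(G^\RR)$, and $\mathcal{M}(G^\RR)\to\mathcal{M}(G)$ is a quasi-finite Lagrangian immersion.
\end{thm}
\begin{proof}
Let $\mathfrak{X}\subset\Higgs^K_{G^\RR}$ be the preimage of $\mathfrak{M}^{\mathrm{st}}$, and let $(E,\varphi)\in\mathfrak{X}$. The deformation complex of the induced $G$-Higgs bundle, placed in degrees $0$ and $1$ with differential $\ad_\varphi$, splits as $D=D^+\oplus D^-$, where
$$
 D^+=[\fh_E\to\fm_E\otimes K],\qquad D^-=[\fm_E\to\fh_E\otimes K].
$$
The automorphism group is finite, so $\HH^0(D)=0$, and $\HH^2(D)=0$ by Serre duality. The tangent complex $R\Gamma(\Sigma,D^+)[1]$ of $\mathfrak{X}$ is therefore concentrated in degree zero, and $\mathfrak{X}$ is smooth and classical. The symplectic form on $\HH^1(D)=\HH^1(D^+)\oplus\HH^1(D^-)$ is the Serre pairing. Both summands are isotropic because $\fh\perp\fm$, so both are Lagrangian. Thus $\mathfrak{X}\to\mathfrak{M}^{\mathrm{st}}$ is unramified with Lagrangian tangent spaces. It is also affine and of finite type, by the last paragraph of the proof of Theorem \ref{thm etale} applied to $M\to\g$. In particular it is quasi-finite.

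Every object of $\mathfrak{X}$ has automorphism group $Z_G\cap H$. Rigidifying by this group gives $\mathcal{M}(G^\RR)$, which is affine over $\mathcal{M}(G)$ and hence a scheme. By Theorem \ref{thm components}, the preimage of $\mathfrak{M}^{\mathrm{st}}$ in $\Cay^K_{G,\rho}$ is an open and closed substack of $\mathfrak{X}$, and the assertions about $\mathcal{C}$ follow.
\end{proof}

\begin{rem}
Here, as in \cite[Theorem 4.16]{CHY}, stability on $\Cay^K_{G,\rho}$ is pulled back from the target. Its comparison with the intrinsic stability of Higgs bundles for the Cayley partner group is a separate result of \cite{Cayley}, which we neither use nor reprove.
\end{rem}

\begin{thebibliography}{BCGGO}

\bibitem[BCGT]{BCGT} O. Biquard, B. Collier, O. Garc\'ia-Prada and D. Toledo, \textit{Arakelov--Milnor inequalities and maximal variations of Hodge structure}, Compos. Math. \textbf{159} (2023), 1005--1041.

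\bibitem[BGR]{BGR} O. Biquard, O. Garc\'ia-Prada and R. Rubio, \textit{Higgs bundles, the Toledo invariant and the Cayley correspondence}, J. Topol. \textbf{10} (2017), 795--826.

\bibitem[BCGGO]{Cayley} S. Bradlow, B. Collier, O. Garc\'ia-Prada, P. Gothen and A. Oliveira, \textit{A general Cayley correspondence and higher rank Teichm\"uller spaces}, Ann. of Math. (2) \textbf{200} (2024), 803--892.

\bibitem[CHY]{CHY} E. Y. Chen, E. Hsiao and M. Yang, \textit{(BAA)-branes from higher Teichm\"uller theory}, arXiv:2508.09562 (August 2025).

\bibitem[CS]{CS} B. Collier and A. Sanders, \textit{$(G,P)$-opers and global Slodowy slices}, Adv. Math. \textbf{377} (2021), 107490.

\bibitem[Del]{Deligne} P. Deligne, \textit{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Gai]{Gaiotto} D. Gaiotto, \textit{S-duality of boundary conditions and the geometric Langlands program}, arXiv:1609.09030.

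\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, \textit{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no. 5, 243--255.

\bibitem[GPG]{GPG} O. Garc\'ia-Prada and M. Gonz\'alez, \textit{Cyclic Higgs bundles and the Toledo invariant}, arXiv:2403.00415.

\bibitem[GGM]{GGM} O. Garc\'ia-Prada, P. Gothen and I. Mundet i Riera, \textit{The Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations}, arXiv:0909.4487.

\bibitem[GPR]{GPR} O. Garc\'ia-Prada and S. Ramanan, \textit{Involutions and higher order automorphisms of Higgs bundle moduli spaces}, Proc. Lond. Math. Soc. \textbf{119} (2019), 681--732.

\bibitem[GR]{GR} V. Ginzburg and N. Rozenblyum, \textit{Gaiotto's Lagrangian subvarieties via derived symplectic geometry}, Algebr. Represent. Theory \textbf{21} (2018), 1003--1015.

\bibitem[EGA]{EGA} A. Grothendieck, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963).

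\bibitem[Hit]{Hitchin} N. Hitchin, \textit{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem[JP]{JP} K. Joshi and C. Pauly, \textit{Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. \textbf{274} (2015), 39--75.

\bibitem[Kna]{Knapp} A. W. Knapp, \textit{Lie groups beyond an introduction}, 2nd ed., Progr. Math. 140, Birkh\"auser, 2002.

\end{thebibliography}

\end{document}
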